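\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\W{\mathbb{W}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\rP{\mathrm{P}}\def\rE{\mathrm{E}}\def\rQ{\mathrm{Q}}
\def\x{\boldsymbol{x}}\def\y{\boldsymbol{y}}\def\z{\boldsymbol{z}}
\def\bu{\boldsymbol{u}}\def\X{\boldsymbol{X}}\def\Y{\boldsymbol{Y}}
\def\bZ{\boldsymbol{Z}}\def\B{\boldsymbol{B}}
\def\cM{\mathcal{M}}\def\cD{\mathcal{D}}\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\1{\mathbf{1}}

\begin{document}

\title{\bf Noncolliding Random Walks\\ in Space-Time Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ nearest-neighbor walks which move in a common space-time
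environment and are conditioned never to meet.
Assuming only a central limit theorem for a single walk, without any rate,
we prove that the survival probability is regularly varying with index
$-N(N-1)/4$, that the conditioned process exists and is determinantal,
and that it converges to Dyson's Brownian motion.
This decides, for these chains, a hypothesis of Denisov and Wachtel.
It covers every ergodic environment with a quenched central limit theorem.
For i.i.d.\ environments of arbitrary strength on a circle of length $L$,
we prove that the quenched empirical gap statistics are those of the sine
process whenever $N\to\infty$ and $N/L\to0$.
\end{abstract}

\section{Introduction}

In a homogeneous medium, random walks conditioned never to meet are well
understood. The probability that $N$ of them survive $n$ steps decays as
$n^{-N(N-1)/4}$, the conditioned process is a Doob transform, and its scaling
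limit is Dyson's Brownian motion with $\beta=2$
\cite{Dys62,Gra99,KOR02,EK08,DW10}.
Denisov and Wachtel put forward the hypothesis that a diffusion limit is all
that is needed: if a Markov chain converges to a diffusion, then the chain
killed on leaving a domain should have a positive harmonic function, and its
exit time should have the same power tail as that of the diffusion
\cite[Section 1.5]{DW15a} (see also \cite{DW15b}).
The difficulty is that survival is a rare event, about which weak convergence
gives no direct information.
For paths whose weights change from vertex to vertex little is known,
as stressed recently in \cite{AN26}.
In the present paper we decide the question for noncolliding walks with
arbitrary space-time dependent Bernoulli steps.
We then let $N$ grow and ask whether sine-kernel statistics
survive independent disorder at every vertex.

Let $\N_0=\{0,1,\dots\}$. An {\it environment} is a function
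$\omega:\N_0\times\Z\to(0,1)$.
A walk $Y$ which is at $x$ at time $t$ moves to $x+1$ with probability
$\omega(t,x)$, and stays at $x$ otherwise.
(Thus $2Y(t)-t$ is a general walk with steps $\pm1$.)
Its law given $Y(s)=x$ is $\rP_{s,x}$, with expectation $\rE_{s,x}$,
and $p(s,x;t,y)=\rP_{s,x}(Y(t)=y)$.
For $N\ge2$ and $S=\Z$ or $\R$, put
$$
\W_N(S)=\{\x\in S^N:x_1<\cdots<x_N\},\quad
h(\x)=\prod_{j<k}(x_k-x_j),\quad d=\frac{N(N-1)}2 .
$$
Under $\rP_{s,\x}$, let $\Y=(Y_1,\dots,Y_N)$ consist of independent walks in
the same environment, and let $\tau$ be the first time when two of them meet.
We define
\begin{equation}
D_n(s,\x)=\rE_{s,\x}[h(\Y(n))]
=\det_{1\le j,k\le N}\Big[\rE_{s,x_j}[Y(n)^{k-1}]\Big].
\label{eqn:Dn}
\end{equation}
With $c_N=(2\pi)^{-N/2}/\prod_{j=1}^{N-1}j!$, let $\kappa$ be the constant for
which
$$
\mu(d\z)=\kappa^{-1}c_N\,h(\z)e^{-|\z|^2/2}d\z
$$
is a probability measure on $\W_N(\R)$.
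Then $\kappa h\,d\mu$ is the eigenvalue distribution of the Gaussian unitary
ensemble. We write $\mu(f)=\int f\,d\mu$, so that $\kappa\mu(h)=1$.

Our assumption involves one particle only.

\begin{df}
\label{df:diff}
The environment is diffusive if there are $\sigma>0$ and a real sequence
$c(t)$, with $c(0)=0$ and $0\le c(t+1)-c(t)\le1$, having the following property.
Whenever
$$
\frac{s_n}n\to a,\qquad \frac{t_n}n\to b,\qquad
\frac{x_n-c(s_n)}{\sigma\sqrt n}\to u,
$$
with $0\le a<b<\infty$ and $u\in\R$, the law of
$(Y(t_n)-c(t_n))/(\sigma\sqrt n)$ under $\rP_{s_n,x_n}$ converges to the normal
law with mean $u$ and variance $b-a$.
\end{df}

\begin{thm}
\label{thm:main}
Let $\omega$ be diffusive, $N\ge2$ and $\bu\in\W_N(\Z)$.
\begin{description}
\item[(i)] For all $s\in\N_0$ and $\x\in\W_N(\Z)$,
\begin{equation}
\rP_{s,\x}(\tau>n)\sim\kappa\,D_n(s,\x)\,(\sigma^2n)^{-N(N-1)/4},
\qquad n\to\infty,
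\label{eqn:tail}
\end{equation}
and $D_n(s,\x)$ is slowly varying in $n$.
\item[(ii)] There are functions $\cM^1,\dots,\cM^N$ on $\N_0\times\Z$ such that
each $\cM^k(t,Y(t))$ is a martingale, $\cM^k(0,u_j)=\delta_{jk}$, and
\begin{equation}
\lim_{T\to\infty}\frac{\rP_{t,\x}(\tau>T)}{\rP_{0,\bu}(\tau>T)}
=\cD(t,\x)\equiv\det_{1\le j,k\le N}[\cM^k(t,x_j)]>0,
\quad \x\in\W_N(\Z).
\label{eqn:ratio}
\end{equation}
The laws $\rP_{0,\bu}(\,\cdot\,|\,\tau>T)$ converge to the Doob transform
$(\X,\rQ_{\bu})$ of the killed walks by $\cD$.
This process is determinantal with correlation kernel
\begin{equation}
\mathbb{K}(s,x;t,y)=\sum_{k=1}^Np(0,u_k;s,x)\cM^k(t,y)-\1(s>t)\,p(t,y;s,x).
\label{eqn:kernel}
\end{equation}
\item[(iii)] Under $\rQ_{\bu}$, the finite-dimensional distributions of
$$
\Big(\frac{X_j(\lfloor nt\rfloor)-c(\lfloor nt\rfloor)}{\sigma\sqrt n}
\Big)_{j=1}^N,\qquad t>0,
$$
converge to those of Dyson's Brownian motion with $\beta=2$ started at the
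origin.
\end{description}
\end{thm}

The closest earlier results are the following.
Denisov and Zhang \cite{DZ23} treated Markov chains in cones under assumptions
on the moments of a single step. Here the local drift may oscillate by an
amount of order one everywhere.
Assiotis and Nyamundanda \cite{AN26} obtained explicit asymptotics with an
error bound for integrable chains, whose Bernoulli steps have the product form
$\omega(t,x)=\alpha_t\lambda_x$. They do not assume diffusivity, and we do not
assume any algebraic structure.
The function $\cD$ gives a determinantal martingale in the sense of Katori
\cite{Kat14}, who derived kernels of the form \eqref{eqn:kernel} from such
martingales. In our setting they are not explicit and have to be constructed.
The factor $D_n$ in \eqref{eqn:tail} cannot be replaced by a constant
in general (Remark 1). For our chains the hypothesis of Denisov and Wachtel is
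therefore true up to a slowly varying factor, and false without it.

We consider three kinds of random environments, with law $\P$ and
expectation $\E$. The symbols $\rP$ and $\rE$ always refer to a fixed $\omega$.
\begin{description}
\item[Environment 1:]
The field $\omega(t,x)\in(0,1)$, $(t,x)\in\Z^2$, is stationary and ergodic
under the shifts of $\Z^2$. There are constants $v$ and $\sigma>0$ such that,
for almost every $\omega$, $(Y(n)-vn)/(\sigma\sqrt n)$ converges in law under
$\rP_{0,0}$ to a standard normal variable.
(See \cite{RS05,DKL08} for theorems of this kind.)
\item[Environment 2:]
The variables $\omega(t,x)\in(0,1)$ are i.i.d.
We put $v=\E[\omega(0,0)]$ and $\sigma^2=v(1-v)$.
The Beta walk of \cite{BC17} is a special case.
\item[Environment 3:]
The same as Environment 2, with $\Z$ replaced by the circle $\Z/L\Z$, and with
$\log\{\omega(0,0)(1-\omega(0,0))\}$ square integrable.
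The law of $\omega(0,0)$ does not depend on $L$ or $N$.
\end{description}

\begin{thm}
\label{thm:random}
Environments 1 and 2 are almost surely diffusive with $c(t)=vt$, so that
Theorem \ref{thm:main} applies to them.
In Environment 2, $W=\lim_nD_n(0,\bu)$ exists and lies in $(0,\infty)$
almost surely. Hence
$\rP_{0,\bu}(\tau>n)\sim\kappa W(\sigma^2n)^{-N(N-1)/4}$.
\end{thm}

In Environment 3, let $2\le N\le L/2$ and $\rho=N/L$.
A configuration is an $N$-element subset $\xi$ of the circle,
and $\Xi(t)$ denotes the configuration at time $t<\tau$.
The quenched and annealed decay rates
$$
\gamma=-\lim_{T\to\infty}\frac1T\log\rP_{0,\xi}(\tau>T),\qquad
\gamma_{\rm a}=-\lim_{T\to\infty}\frac1T\log\E[\rP_{0,\xi}(\tau>T)]
$$
exist, are nonrandom, and do not depend on $\xi$ (Section \ref{sec:circle_pre}).
Label the points of $\xi$ increasingly, with $x_{j+N}=x_j+L$.
For a bounded continuous function $f$ on $\R^r$, put
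$$
\Gamma_f(\xi)=\frac1N\sum_{j=1}^N
f\big(\rho(x_{j+1}-x_j),\dots,\rho(x_{j+r}-x_j)\big).
$$
Let $\langle f\rangle$ be the expectation of $f$ at the first $r$ positive
points, under the Palm measure of the determinantal process with kernel
$\sin\pi(x-y)/\pi(x-y)$. For $r=1$ this is the Gaudin--Mehta gap distribution.

\begin{thm}
\label{thm:circle}
Consider Environment 3.
\begin{description}
\item[(i)] If $N\to\infty$ and $\rho\to0$, then
$\gamma\sim\gamma_{\rm a}\sim\pi^2\sigma^2\rho^2N/6$.
\item[(ii)] For every $f$ as above and $\varepsilon>0$ there are $N_0$ and
$\rho_0>0$ with the following property. If $N\ge N_0$ and $\rho\le\rho_0$,
then for almost every $\omega$ and every $\xi$,
$$
\lim_{T\to\infty}\rP_{0,\xi}\Big(
\sharp\{1\le t\le T:|\Gamma_f(\Xi(t))-\langle f\rangle|>\varepsilon\}
>\varepsilon T\ \Big|\ \tau>T\Big)=0 .
$$
\item[(iii)] If $\omega(0,0)$ is not constant and $v\ne1/2$, there is $C>0$
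such that $\gamma\ge(1+C\rho^3)\gamma_{\rm a}$ for all $2\le N\le L/2$.
Thus the condition $\rho\to0$ in (i) is necessary.
\end{description}
\end{thm}

No relation between the two rates $N\to\infty$ and $\rho\to0$ is required.
Statement (ii) concerns averages along the circle, and we make no claim about
the quenched law at one prescribed position.
The paths in Theorem \ref{thm:circle} form a dimer model with independent
disorder at each vertex. Earlier rigorous work on disordered dimers deals with
layered weights \cite{MT25}, or with the free energy and the turning points for
integrable Gamma weights \cite{DVP25}.
Generic independent weights are expected to produce a glassy phase
(see \cite{DVP25}). Ours are special in that the two weights leaving a vertex
add up to one.

Sections \ref{sec:main}, \ref{sec:random} and \ref{sec:circle} contain the
proofs of Theorems \ref{thm:main}, \ref{thm:random} and \ref{thm:circle},
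respectively. The standard normal distribution function is written as $\Phi$,
and $C$ denotes a constant which may change from line to line.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Preliminaries}

Two walks cannot exchange their order without meeting.
Hence $\rP_{s,x}(Y(t)\le y)$ is nonincreasing in $x$, and the Karlin--McGregor
formula \cite{KM59} holds:
$$
\rP_{s,\x}(\Y(t)=\y,\tau>t)=\det_{1\le j,k\le N}[p(s,x_j;t,y_k)],
\qquad \x,\y\in\W_N(\Z).
$$
Equivalently, if $f^{\rm a}$ is the antisymmetric extension of a function $f$
on the chamber,
\begin{equation}
\rE_{s,\x}[f(\Y(t));\tau>t]=\rE_{s,\x}[f^{\rm a}(\Y(t))].
\label{eqn:KM}
\end{equation}

Let $\bZ_n$ be the vector with components $(Y_j(n)-c(n))/(\sigma\sqrt n)$, and
let $\cL_n$ be the image of $\W_N(\Z)$ under the same rescaling.
If $\y\in\cL_n$ is the image of $\x$ and $m\ge n$, put
$$
K_{n,m}f(\y)=\rE_{n,\x}[f(\bZ_m);\tau>m].
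$$
For $\lambda>1$ and $\y$ in the closed chamber $\overline{\W}_N(\R)$, the
corresponding operator for Brownian motion $\B$ is
$$
K_\lambda f(\y)=\rE_{\y}\big[f^{\rm a}(\B(\lambda-1)/\sqrt\lambda)\big].
$$
It satisfies $K_\lambda h=\lambda^{-d/2}h$.
By the Harish-Chandra--Itzykson--Zuber formula \cite{IZ80}, its kernel on
$\W_N(\R)$ is
$$
k_\lambda(\y,\z)=\frac{c_N\lambda^{-d/2}h(\y)h(\z)}{(1-1/\lambda)^{N^2/2}}
\int_{{\rm U}(N)}\exp\Big\{-\frac{{\rm tr}\,(\lambda^{-1/2}\y-U\z U^*)^2}
{2(1-1/\lambda)}\Big\}dU,
$$
where $\y$ and $\z$ are read as diagonal matrices. It follows that
\begin{align}
&\lambda^{d/2}k_\lambda(\y,\z)\le Ch(\y)h(\z)e^{-|\z|^2/4},
\qquad \lambda\ge2,\ |\y|\le\sqrt\lambda,
\label{eqn:B1}\\
&\lim_{\lambda\to\infty}\lambda^{d/2}k_\lambda(\y,\z)
=\kappa h(\y)\frac{d\mu}{d\z}(\z)
\quad\mbox{locally uniformly.}
\label{eqn:B2}
\end{align}
Fix any $q>d$, and put $w(\y)=1+|\y|^q$ and $\|f\|=\sup|f|/w$, the supremum
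being taken over the domain of $f$.
For bounded $f$ and $\lambda\ge2$ we have
$\lambda^{d/2}|K_\lambda f(\y)|\le C(1+|\y|)^d$. This follows from
\eqref{eqn:B1} if $|\y|\le\sqrt\lambda$ and is trivial otherwise.
Since $q>d$, we obtain
\begin{equation}
\eta_f(\Lambda)\equiv\sup_{\lambda\ge\Lambda}
\|\lambda^{d/2}K_\lambda f-\kappa\mu(f)h\|\to0,
\qquad\Lambda\to\infty .
\label{eqn:B3}
\end{equation}

\subsection{Lemmas}

\begin{lem}
\label{lem:op}
There is $C_0$ such that, for all $m\ge n\ge1$,
\begin{equation}
K_{n,m}w(\y)\le C_0\big(1+(n/m)^{q/2}|\y|^q\big).
\label{eqn:drift}
\end{equation}
Suppose that $n,m\to\infty$ with $m/n\to\lambda>1$, and that
$\y_n,\y_n'\in\cL_n$ both tend to $\y$.
\begin{description}
\item[(a)] If $f$ is continuous on $\overline{\W}_N(\R)$ and of polynomial
growth, then $K_{n,m}f(\y_n)\to K_\lambda f(\y)$.
If moreover $|f|\le C(1+|\cdot|)^d$, then $\|K_{n,m}f-K_\lambda f\|\to0$.
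\item[(b)] $\sup_{\|f\|\le1}|K_{n,m}f(\y_n)-K_{n,m}f(\y_n')|\to0$,
where $f$ ranges over all functions on $\cL_m$.
\end{description}
\end{lem}

For a starting point $(s,\x)$ and $n>s$, put
$$
\nu_n(f)=\rE_{s,\x}[f(\bZ_n);\tau>n],\qquad a_n=\nu_n(h),\qquad b_n=\nu_n(w).
$$

\begin{lem}
\label{lem:forward}
For every $(s,\x)$ and $q>d$ we have $\sup_nb_n/a_n<\infty$. Moreover,
$$
\frac{\nu_n(f)}{a_n}\to\kappa\mu(f),\qquad
\frac{a_{\lfloor\ell n\rfloor}}{a_n}\to\ell^{-d/2},
$$
for all bounded continuous $f$ on $\overline{\W}_N(\R)$ and all $\ell>1$.
\end{lem}

In particular, the conditional laws $\mu_n^{s,\x}=\nu_n/\nu_n(1)$ converge
weakly to $\mu$, and each of their moments is bounded in $n$. Now put
$$
\pi_n=\rP_{0,\bu}(\tau>n),\qquad
g_n^T=\frac{\pi_n}{\pi_T}K_{n,T}1,\qquad T\ge n .
$$

\begin{lem}
\label{lem:backward}
There is $n_1$ such that $\sup_{T\ge n\ge n_1}\|g_n^T\|<\infty$.
As $n\to\infty$ and $T/n\to\infty$, $g_n^T-\kappa h$ tends to zero uniformly on
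bounded sets.
\end{lem}

Lemma \ref{lem:forward} plays the role of a separation lemma \cite{Law96}, and
Lemma \ref{lem:backward} that of a boundary Harnack estimate.
As in the compactness method of Avellaneda and Lin \cite{AL87}, we compare
with the limit on one scale at a time. The errors then have to be small on each
scale, but they need not be summable.

\subsection{Proof of Lemma \ref{lem:op}}

Write $\widehat Y(t)=Y(t)-c(t)$. Its increments lie in $[-1,1]$.
We claim that for every $\eta>0$ there are $\delta>0$ and $R_0$ such that
\begin{equation}
\rP_{s,x}\Big(\max_{s\le t\le\delta R^2}|\widehat Y(t)|>3R\Big)\le\eta
\label{eqn:exit}
\end{equation}
whenever $R\ge R_0$, $s\le\delta R^2$ and $|x-c(s)|\le R+1$.
Put $T=\lfloor2\delta R^2\rfloor$.
By diffusivity and monotonicity in the starting point, for large $R$ a walk
with $|\widehat Y(t)|>3R$ at some time $t\le\delta R^2$ satisfies
$|\widehat Y(T)|>2R$ with conditional probability at least $1/2$.
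The left side of \eqref{eqn:exit} is therefore at most
$$
2\rP_{s,x}(|\widehat Y(T)|>2R)\le4\Phi\big(-1/(\sigma\sqrt{2\delta})\big)+o(1).
$$
Both bounds are uniform in the starting points, since Definition \ref{df:diff}
allows arbitrary sequences. A small $\delta$ gives the claim.

Given $s\le t$ and $x$, take $R=\max\{R_0,|x-c(s)|,\sqrt{t/\delta}\}$.
We apply \eqref{eqn:exit} with $R,3R,9R,\dots$ and use the strong Markov
property. This gives $\rP_{s,x}(|\widehat Y(t)|>3^jR)\le\eta^j$.
Choosing $\eta<3^{-k}$, we get, for every $k>0$,
\begin{equation}
\rE_{s,x}[|\widehat Y(t)|^k]\le C_k\big(1+\sqrt t+|x-c(s)|\big)^k .
\label{eqn:moment}
\end{equation}
This implies \eqref{eqn:drift}.

By \eqref{eqn:KM}, $K_{n,m}f$ is an expectation of $f^{\rm a}$ for independent
walks. The function $f^{\rm a}$ is continuous outside a Lebesgue null set, so
diffusivity and \eqref{eqn:moment} give the first part of (a).
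Since $K_\lambda f$ is continuous, the convergence is uniform on bounded sets.
If $|f|\le C(1+|\cdot|)^d$, then $K_{n,m}f$ and $K_\lambda f$ obey a bound of
the same form, and the second part follows from $q>d$.

For (b), let $x<x'$. The Karlin--McGregor determinants of size two are
nonnegative, so $y\mapsto p(n,x;m,y)-p(n,x';m,y)$ changes sign at most once.
Hence
$$
\sum_y|p(n,x;m,y)-p(n,x';m,y)|
=2\max_y\big\{\rP_{n,x}(Y(m)\le y)-\rP_{n,x'}(Y(m)\le y)\big\}.
$$
For corresponding components of $\y_n$ and $\y_n'$ the right side tends to zero,
because the two distribution functions have the same continuous limit.
Thus the total variation distance between the two laws of $\bZ_m$ tends to zero.
The Cauchy--Schwarz inequality, \eqref{eqn:KM} and \eqref{eqn:moment} with
$k=2q$ give (b). \qed

\subsection{Proof of Lemma \ref{lem:forward}}

\noindent{\it Step 1: Two inequalities.}
Fix an integer $\lambda\ge2$ so large that
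$$
2C_0\lambda^{-q/2}\le\chi/8,\qquad\mbox{where}\quad\chi=\lambda^{-d/2}.
$$
By \eqref{eqn:drift},
\begin{equation}
K_{n,\lambda n}w(\y)\le\frac\chi8\,w(\y),\qquad|\y|\ge\sqrt\lambda .
\label{eqn:far}
\end{equation}
For $|\y|\le\sqrt\lambda$, Lemma \ref{lem:op} (a) and \eqref{eqn:B1} give
$K_{n,\lambda n}w\le C_1h+\chi/8$ when $n$ is large.
Also $\varepsilon_n=\|K_{n,\lambda n}h-\chi h\|\to0$.
Therefore, for large $n$,
\begin{equation}
b_{\lambda n}\le C_1a_n+\frac\chi8\,b_n,\qquad
a_{\lambda n}\ge\chi a_n-\varepsilon_nb_n .
\label{eqn:ab}
\end{equation}
These inequalities hold for any initial measure on $\cL_n$.
Put $r_*=\chi/(8C_1)$. By enlarging $C_1$ we may assume
$r_*<h(\y^\circ)/w(\y^\circ)$ for $\y^\circ=(1,\dots,N)$.
Once $\varepsilon_n\le\chi r_*/2$, \eqref{eqn:ab} yields
\begin{align}
a_n\ge r_*b_n&\ \Longrightarrow\
a_{\lambda n}\ge\frac\chi2\,a_n\ \mbox{ and }\ a_{\lambda n}\ge r_*b_{\lambda n},
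\label{eqn:good}\\
a_n<r_*b_n&\ \Longrightarrow\ b_{\lambda n}\le\frac\chi4\,b_n .
\label{eqn:bad}
\end{align}
In the first case we used $b_{\lambda n}\le2C_1a_n$.

\medskip
\noindent{\it Step 2: The first alternative occurs.}
Under $\rP_{0,0}$ we have $0\le Y(n)\le n$, so diffusivity forces both
$c(n)/\sqrt n$ and $(n-c(n))/\sqrt n$ to tend to infinity.
Take $n_0$ large and $\x'\in\W_N(\Z)$ whose image $\y'\in\cL_{n_0}$ is close to
$\y^\circ$. Then $h(\y')\ge r_*w(\y')$ and $0\le x_j'-x_j\le n_0-s$.
The paths $\min\{x_j+t-s,x_j'\}$ do not meet, so $\nu_{n_0}$ charges $\y'$.
We apply \eqref{eqn:good} repeatedly to the walks started from this atom.
It shows that $a_{n_0\lambda^j}$ is at least a positive multiple of $(\chi/2)^j$.

If the case \eqref{eqn:bad} occurred for $\nu_n$ at every $n=n_0\lambda^j$,
then $a_n\le Cb_n\le C(\chi/4)^j$, a contradiction.
Hence \eqref{eqn:good} occurs once, and then persists:
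\begin{equation}
a_n\ge r_*b_n\quad\mbox{for $n=n_0\lambda^j$ and all large $j$.}
\label{eqn:sep}
\end{equation}

\medskip
\noindent{\it Step 3: Passage to the limit.}
Fix $\Lambda\ge2$ and let $m\to\infty$ along any sequence.
Choose $n=n_0\lambda^j$ with $\Lambda\le m/n<\lambda\Lambda$, and pass to a
subsequence on which $m/n\to\ell$.
Since $\nu_m(f)=\nu_n(K_{n,m}f)$, Lemma \ref{lem:op} (a) and \eqref{eqn:B3} give
$$
a_m=\ell^{-d/2}a_n+o(b_n),\qquad
|\ell^{d/2}\nu_m(f)-\kappa\mu(f)a_n|\le(\eta_f(\Lambda)+o(1))\,b_n .
$$
By \eqref{eqn:sep},
$\limsup_m|\nu_m(f)/a_m-\kappa\mu(f)|\le\eta_f(\Lambda)/r_*$,
and we let $\Lambda\to\infty$.
Taking $\Lambda=2$ and using $b_m\le C_0b_n$, we see also that $b_m/a_m$ is
bounded. Then $a_{\lfloor\ell n\rfloor}=\ell^{-d/2}a_n+o(b_n)$ gives the last
assertion. \qed

\subsection{Proof of Lemma \ref{lem:backward}}

Write $\mu_n=\mu_n^{0,\bu}$, and keep $\lambda$ and $\chi$ as above.
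By the Markov property,
\begin{equation}
\mu_n(g_n^T)=1,\qquad g_n^T=\frac{\pi_n}{\pi_m}K_{n,m}g_m^T,\qquad n\le m\le T.
\label{eqn:g}
\end{equation}
By Lemma \ref{lem:forward}, $\pi_n/\pi_{\lambda n}\le2/\chi$ for large $n$.
Hence $\|g_n^T\|\le2/\chi$ if $T<\lambda n$.

Suppose $T\ge\lambda n$. For $|\y|\ge\sqrt\lambda$, \eqref{eqn:far} gives
$g_n^T(\y)\le\frac14\|g_{\lambda n}^T\|w(\y)$.
For $|\y|\le\sqrt\lambda$, Lemma \ref{lem:op} (b) provides $\delta>0$,
independent of $\y$, $n$ and $T$, such that for large $n$
$$
|g_n^T(\y)-g_n^T(\y')|\le\tfrac14\|g_{\lambda n}^T\|,\qquad|\y-\y'|<\delta .
$$
Since $\mu_n\to\mu$ and $\mu$ has full support, these balls have
$\mu_n$-measure at least some $1/C_2$. Averaging over $\y'$ and using
\eqref{eqn:g}, we get $g_n^T(\y)\le C_2+\frac14\|g_{\lambda n}^T\|$. Thus
$$
\|g_n^T\|\le C_2+\tfrac14\|g_{\lambda n}^T\|,
$$
and iteration proves the first assertion.

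Now let $n\to\infty$, $T/n\to\infty$ and $\y_n\to\y$.
Fix an integer $\ell\ge2$ and put $m=\ell n$.
By the first assertion, \eqref{eqn:g} and Lemma \ref{lem:op} (b), the functions
$g_m^T$ are bounded by $Cw$ and asymptotically equicontinuous on bounded sets.
Along a subsequence they converge, uniformly on bounded sets, to a continuous
$g$ on $\overline{\W}_N(\R)$ with $0\le g\le Cw$. The constant does not depend
on $\ell$.
Since $\mu_m(w^2)$ is bounded, $\mu(g)=1$.
By \eqref{eqn:g}, \eqref{eqn:moment} and Lemma \ref{lem:op} (a), we have
$g_n^T(\y_n)\to\ell^{d/2}K_\ell g(\y)$ along this subsequence. Finally,
$$
|\ell^{d/2}K_\ell g(\y)-\kappa h(\y)|
\le C\int\Big|\ell^{d/2}k_\ell(\y,\z)-\kappa h(\y)\frac{d\mu}{d\z}\Big|
w(\z)\,d\z ,
$$
which tends to zero as $\ell\to\infty$ by \eqref{eqn:B1} and \eqref{eqn:B2}.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

(i) By \eqref{eqn:KM}, $a_n=(\sigma^2n)^{-d/2}D_n(s,\x)$.
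The assertion is Lemma \ref{lem:forward} with $f=1$.

(ii) For $s<n\le T$ the Markov property gives
$$
\frac{\rP_{s,\x}(\tau>T)}{\pi_T}
=\frac{\rP_{s,\x}(\tau>n)}{\pi_n}\,\mu_n^{s,\x}(g_n^T).
$$
By Lemmas \ref{lem:forward} and \ref{lem:backward}, the last factor tends to
$\kappa\mu(h)=1$ as $n\to\infty$ and $T/n\to\infty$.
Hence the left side has a limit $V(s,\x)\in(0,\infty)$ as $T\to\infty$.
Only finitely many paths are possible up to a given time.
So $V$ is space-time harmonic for the killed walks, and the conditioned laws
converge to the Doob transform by $V$.

We show that $V$ is a determinant.
Since $D_T(0,\bu)>0$, there are unique polynomials $\phi_T^k$ of degree less
than $N$ with $\rE_{0,u_j}[\phi_T^k(Y(T))]=\delta_{jk}$. Put
$$
\cM_T^k(t,x)=\rE_{t,x}[\phi_T^k(Y(T))],\qquad
\cD_T(t,\x)=\det_{1\le j,k\le N}[\cM_T^k(t,x_j)].
$$
By \eqref{eqn:Dn}, $\cD_T(t,\x)=D_T(t,\x)/D_T(0,\bu)$.
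By (i), this converges on $\Z^N$ to the antisymmetric extension of $V(t,\cdot)$.
The entries are recovered by averaging all rows but one, as in the reducibility
lemma of \cite{Kat14}:
$$
\cM_T^k(t,x)=\rE_{0,\bu}\big[\cD_T\big(t,(Y_1(t),\dots,Y_{k-1}(t),x,
Y_{k+1}(t),\dots,Y_N(t))\big)\big].
$$
Indeed, the rows are independent, and the mean of the $j$-th row is the $j$-th
unit vector for $j\ne k$.
The right side is a finite sum, so $\cM^k=\lim_T\cM_T^k$ exists.
The martingale property and the initial values pass to the limit, and
\eqref{eqn:ratio} follows.

Put $t_0=0$ and $\x^{(0)}=\bu$. The probability that $\X(t_m)=\x^{(m)}$ for
$t_1<\dots<t_M$ is now
$$
\prod_{m=1}^M\det_{j,k}\big[p(t_{m-1},x_j^{(m-1)};t_m,x_k^{(m)})\big]\cdot
\det_{j,k}\big[\cM^k(t_M,x_j^{(M)})\big].
$$
The Eynard--Mehta theorem \cite{EM98,BR05} states that such a measure is
determinantal with kernel
$$
\sum_{j,k}p(0,u_j;s,x)(G^{-1})_{kj}\cM^k(t,y)-\1(s>t)p(t,y;s,x),
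$$
where $G_{jk}=\rE_{0,u_j}[\cM^k(t_M,Y(t_M))]$.
Here $G$ is the identity matrix, and we obtain \eqref{eqn:kernel}.

(iii) Letting $T\to\infty$ in Lemma \ref{lem:backward}, we see that
$g_n=\pi_nV(n,\cdot)$, regarded as a function on $\cL_n$, converges to
$\kappa h$ uniformly on bounded sets.
Let $0<t_1<\dots<t_M$ and $m_j=\lfloor nt_j\rfloor$, and let $f_j$ be continuous
with compact support. The expectation of $\prod_jf_j(\bZ_{m_j})$ for the
conditioned process is
$$
\frac{\pi_{m_1}}{\pi_{m_M}}\,
\mu_{m_1}\Big(f_1K_{m_1,m_2}\big(f_2\cdots K_{m_{M-1},m_M}(f_Mg_{m_M})\big)\Big).
$$
By Lemmas \ref{lem:op} (a) and \ref{lem:forward}, it tends to
$$
(t_M/t_1)^{d/2}\kappa\,
\mu\Big(f_1K_{t_2/t_1}\big(f_2\cdots K_{t_M/t_{M-1}}(f_Mh)\big)\Big).
$$
This is the corresponding expectation for the $h$-transform of Brownian motion
in the chamber, with positions at time $t$ divided by $\sqrt t$ and with law
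$\kappa h\,d\mu$ at time $t_1$. That process is Dyson's Brownian motion from the
origin \cite{Gra99}. \qed

\medskip
\noindent{\bf Remark 1} \,
The factor $D_n$ can be unbounded.
Let $\psi_t$ be the identity function truncated at $\pm\sqrt{t+3}\log(t+3)$,
and put
$$
\omega(t,x)=\frac12+\alpha_t\psi_t\Big(x-\frac t2\Big),\qquad
\alpha_t=\frac1{4(t+3)\log(t+3)},\qquad c(t)=\frac t2 .
$$
The drift of $\widehat Y$ accumulated before time $\delta n$ is
$O(\sqrt{\delta n})$. Between $\delta n$ and $t_n$ it is at most
$\max|\widehat Y|\sum_{\delta n\le t\le t_n}\alpha_t$, which is $o(\sqrt n)$ in
probability. By the martingale central limit theorem, $\omega$ is diffusive with
$\sigma=1/2$.
Take $N=2$ and $\bu=(0,1)$. Then $D_t=D_t(0,\bu)$ satisfies
$$
D_{t+1}-D_t=\alpha_t\big(\rE_{0,1}[\psi_t(\widehat Y(t))]
-\rE_{0,0}[\psi_t(\widehat Y(t))]\big)\ge0 .
$$
By Azuma's inequality the right side is $\alpha_t(D_t-o(1))$.
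Since $D_0=1$ and $\sum\alpha_t=\infty$, we get
$\sqrt n\,\rP_{0,\bu}(\tau>n)\to\infty$.

\section{Proof of Theorem \ref{thm:random}}
\label{sec:random}

\subsection{Fluctuations of quenched expectations}

In this subsection we consider Environment 2.
Let $S_n$ be binomial with parameters $n$ and $v$. It has the law of
$Y(n)-Y(0)$ averaged over $\omega$.
The following estimate comes from a standard martingale decomposition
\cite{FF98,RS05}. We include the proof because we need all moments.

\begin{lem}
\label{lem:iid}
Let $k\ge1$ be an integer. If $|f(y+1)-f(y)|\le1$ for all $y$, then
\begin{equation}
\big\|\rE_{0,0}[f(Y(n))]-\E[f(S_n)]\big\|_{L^{2k}(\P)}\le C_kn^{1/4}.
\label{eqn:lip}
\end{equation}
Moreover,
\begin{equation}
\P\Big(\sup_y|\rP_{0,0}(Y(n)\le y)-\P(S_n\le y)|>n^{-1/10}\Big)\le C_kn^{-k}.
\label{eqn:cdf}
\end{equation}
\end{lem}

\noindent{\it Proof.} \,
Put $f_t(y)=\E[f(y+S_{n-t})]$ and $p_t(y)=p(0,0;t,y)$.
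By telescoping, the difference in \eqref{eqn:lip} equals
$$
\sum_{t<n}\sum_yp_t(y)\,(\omega(t,y)-v)\,\big(f_{t+1}(y+1)-f_{t+1}(y)\big).
$$
In the lexicographic order of $(t,y)$, the terms are martingale differences.
The sum of their squares is at most $\sum_{t<n}\sum_yp_t(y)^2$.
This is the quenched mean of $J_n=\sharp\{t<n:Y(t)=Y'(t)\}$, where $Y'$ is a
second walk from the origin.
Under the averaged law, both $Y(n)-Y'(n)$ and $|Y(n)-Y'(n)|-\beta J_n$ are
martingales with bounded increments, where
$\beta=2\E[\omega(0,0)(1-\omega(0,0))]>0$.
Hence the $k$-th moment of $J_n$ is $O(n^{k/2})$.
The inequalities of Burkholder and Jensen give \eqref{eqn:lip}.

Next we bound the indicator of $(-\infty,y]$ from above and below by piecewise
linear functions with slope $n^{-3/8}$. This changes the binomial probability by
$O(n^{-1/8})$. By \eqref{eqn:lip}, for each $y$ the difference in
\eqref{eqn:cdf} is $O(n^{-1/8})$ in every $L^{2k}(\P)$.
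Only $n+1$ values of $y$ matter, so Markov's inequality gives \eqref{eqn:cdf}.
\qed

\subsection{Proof of Theorem \ref{thm:random} for Environment 1}

We call $(t,x)\in\Z^2$ an $(\varepsilon,k)$-good point if
$$
\sup_{m\ge k}\ \sup_z\big|\rP_{t,x}\big(Y(t+m)\le x+vm+\sigma\sqrt m\,z\big)
-\Phi(z)\big|\le\varepsilon .
$$
By assumption, the probability that the origin is good tends to one as
$k\to\infty$.
The parallelograms $B_R=\{|t|\le R^2,\ |x-vt|\le R\}$ are increasing convex sets
whose inradii tend to infinity.
By Tempelman's ergodic theorem \cite[Chapter 6]{Kre85}, the proportion of good
points in $B_R$ converges almost surely to that probability.
Fix $\omega$ for which this holds for all $k$ and all rational $\varepsilon>0$.

Let $s_n,t_n,x_n$ be as in Definition \ref{df:diff} with $c(t)=vt$, and let
$0<\delta<1$. Consider the points $(s',x')$ with
$$
\delta n\le s_n-s'\le2\delta n,\qquad
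\delta^{1/4}\le\frac{(x_n-vs_n)-(x'-vs')}{\sigma\sqrt n}\le2\delta^{1/4}.
$$
For a suitable $C$ they lie in $B_{C\sqrt n}$, and their proportion in it is
bounded below. Hence, for a large fixed $k$ and all large $n$, one of them is
$(\varepsilon,k)$-good. By the Markov property and monotonicity,
$$
\rP_{s',x'}(Y(s_n)\le x_n)\ \rP_{s_n,x_n}(Y(t_n)\le y)\le\rP_{s',x'}(Y(t_n)\le y).
$$
The first factor is at least $\Phi(\delta^{-1/4}/\sqrt2)-\varepsilon$.
We take $y=vt_n+\sigma\sqrt n\,z$ and apply goodness to the right side.
Letting $n\to\infty$ and then $\varepsilon,\delta\to0$, we obtain
$$
\limsup_{n\to\infty}\rP_{s_n,x_n}(Y(t_n)\le y)\le\Phi\big((z-u)/\sqrt{b-a}\big).
$$
A good point on the other side of $x_n$ gives the matching bound for the
event $\{Y(t_n)>y\}$. Thus $\omega$ is diffusive. \qed

\subsection{Proof of Theorem \ref{thm:random} for Environment 2}

By \eqref{eqn:cdf} and the Borel--Cantelli lemma, Environment 2 is a special
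case of Environment 1.

Write $D_n=D_n(0,\bu)$, and let $\mathcal{G}_n$ be generated by
$\omega(t,\cdot)$, $t<n$.
By \eqref{eqn:KM}, $D_{n+1}=\rE_{0,\bu}[h(\Y(n+1));\tau>n]$.
On $\{\tau>n\}$ the walks are at distinct sites, so averaging over
$\omega(n,\cdot)$ makes their next steps i.i.d.
The function $h$ is harmonic for i.i.d.\ steps \cite{KOR02}.
Hence $D_n$ is a positive $\mathcal{G}_n$-martingale and has a finite limit $W$.

To prove $W>0$, we first show that
\begin{equation}
\E\big|2^{d/2}K_{n,2n}h(\y)-h(\y)\big|\le Cn^{-1/5}w(\y),\qquad\y\in\cL_n .
\label{eqn:err}
\end{equation}
Put $\zeta_j=(Y_j(2n)-Y_j(n)-vn)/(\sigma\sqrt n)$. Then
$$
2^{d/2}K_{n,2n}h(\y)=\det_{1\le j,k\le N}
\Big[\rE_{n,\x}[(y_j+\zeta_j)^{k-1}]\Big].
$$
This is a polynomial of degree at most $d$ in $\y$, whose coefficients are
polynomials in the quenched moments $\rE_{n,\x}[\zeta_j^i]$, $i<N$.
If these moments are replaced by their $\P$-means, the determinant becomes
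$h(\y)$.
We truncate $\zeta_j$ at $\pm n^{1/(20N)}$, apply \eqref{eqn:lip} to the
truncated power, and bound the remainder by the inequalities of Jensen and
Hoeffding. It follows that each moment differs from its mean by $O(n^{-1/5})$
in every $L^{2k}(\P)$. The means are bounded, so H\"older's inequality gives
\eqref{eqn:err}.

The operator $K_{n,2n}$ is independent of $\mathcal{G}_n$, while $\nu_n$ is
$\mathcal{G}_n$-measurable. Since $D_{2n}/D_n=2^{d/2}a_{2n}/a_n$,
\eqref{eqn:err} implies
$$
\E\Big[\frac{a_n}{b_n}\Big|\frac{D_{2n}}{D_n}-1\Big|\Big]\le Cn^{-1/5}.
$$
By Lemma \ref{lem:forward}, $\inf_na_n/b_n>0$ almost surely.
Hence $\sum_j|D_{2^{j+1}}/D_{2^j}-1|<\infty$ almost surely, and $W>0$. \qed

\section{Proof of Theorem \ref{thm:circle}}
\label{sec:circle}

\subsection{Preliminaries}
\label{sec:circle_pre}

Put $Z_T=\max_\xi\rP_{0,\xi}(\tau>T)$.
By Kingman's subadditive ergodic theorem, $-T^{-1}\log Z_T$ converges almost
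surely and in mean to a constant $\gamma$.
Every configuration can be reached from every other one in a fixed number of
steps without collision. So the limit is the same for each $\xi$.

Before $\tau$ the walks use distinct variables $\omega(t,x)$.
The $\P$-mean of the probability of a noncolliding trajectory is therefore
its probability in the constant environment $v$.
Let $\cA$ be the one-step matrix of the killed walks in that environment,
acting on $\ell^2$ of the set of configurations.
Its diagonalization is classical (see \cite{For90} for the role of the parity
of $N$). Put
$$
\Theta=\{\theta\in(-\pi,\pi]:e^{iL\theta}=(-1)^{N-1}\},\qquad
\Psi_S(\xi)=L^{-N/2}\det_{\theta\in S,\,1\le j\le N}[e^{i\theta x_j}],
$$
where $S\subset\Theta$ and $\sharp S=N$.
The determinant is unchanged by the cyclic relabeling of the points and vanishes
at collisions. The $\Psi_S$ form an orthonormal basis, and
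$\cA\Psi_S=\prod_{\theta\in S}(1-v+ve^{i\theta})\,\Psi_S$.
The modulus of the eigenvalue is $e^{-E(S)}$, where
$$
E(S)=\sum_{\theta\in S}\epsilon(\theta),\qquad
\epsilon(\theta)=-\frac12\log\Big(1-4\sigma^2\sin^2\frac\theta2\Big).
$$
The minimum of $E$ is attained at $F=\{\theta\in\Theta:|\theta|<\pi\rho\}$.
By the Perron--Frobenius theorem, $\gamma_{\rm a}=E(F)$, and the operator norm
is $\|\cA\|_{\rm op}=e^{-\gamma_{\rm a}}$. Note that
\begin{equation}
\sum_{\theta\in F}\theta^2=\frac{\pi^2N(N^2-1)}{3L^2}.
\label{eqn:sum}
\end{equation}
Thus $\gamma_{\rm a}\sim\pi^2\sigma^2\rho^2N/6$ as $N\to\infty$ and $\rho\to0$.
Jensen's inequality gives $\gamma\ge\gamma_{\rm a}$.

\subsection{Proof of Theorem \ref{thm:circle} (i)}

We bound $\gamma$ from above by confining the walks in groups to disjoint tubes,
as in the Dirichlet bracketing for a dilute gas.

\medskip
\noindent{\it Step 1: Tubes and blocks.}
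Fix $K\ge1$, and put $J=\lceil N/K\rceil$ and $\ell=\lfloor L/J\rfloor$,
so that $\ell\sim K/\rho$. The tubes
$$
\{(t,x):0<x-vt-j\ell<\ell\}\pmod L,\qquad0\le j<J,
$$
are disjoint. We place $K$ walks in each of them; adding $JK-N$ walks can only
decrease the survival probability.
Within a tube we use the coordinate $(x-vt-j\ell)/\ell$.
Let $\Sigma=\{0<y_1<\dots<y_K<1\}$, and fix a closed ball $G\subset\Sigma$.
The lowest Dirichlet eigenvalue of $-\Delta/2$ in $\Sigma$ is
$E_K=(\pi^2/2)\sum_{k=1}^Kk^2$, with eigenfunction $\det[\sin\pi ky_j]$.
Hence there is $C_K$ such that, for all large $A$,
\begin{equation}
\inf_{\y\in G}\rP_{\y}\big(\B[0,A]\subset\Sigma,\ \B(A)\in{\rm int}\,G\big)
\ge2e^{-AE_K-C_K}.
\label{eqn:BMtube}
\end{equation}

Fix such an $A$, and cut each tube into blocks of
$m=\lfloor A\ell^2/\sigma^2\rfloor$ time steps.
For a block, let $\zeta$ be the quenched probability that the $K$ walks remain in
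$\Sigma$ and end in $G$, minimized over initial configurations in $G$.
If $m$ divides $T$, then $Z_T$ is at least the product of the $\zeta$'s of the
$JT/m$ blocks. We shall prove that, uniformly over the blocks,
\begin{equation}
\E[-\log\zeta]\le AE_K+C_K+o(1),\qquad\ell\to\infty .
\label{eqn:block}
\end{equation}
Since $J/m\sim\sigma^2\rho^2N/(AK^3)$, this gives
$$
\limsup\frac\gamma{\sigma^2\rho^2N}\le\frac{E_K+C_K/A}{K^3}.
$$
The right side tends to $\pi^2/6$ as $A\to\infty$ and then $K\to\infty$,
which proves (i).

\medskip
\noindent{\it Step 2: Regular blocks.}
The variable $\zeta$ depends only on the environment inside the block.
We extend the latter to an i.i.d.\ environment on $\Z^2$.
We call the block regular if
$$
\sup_y|\rP_{s,x}(Y(s+n)\le x+y)-\P(S_n\le y)|\le n^{-1/10}
$$
for all $\sqrt\ell\le n\le m$ and all $(s,x)$ which can be reached within $m$
steps from the beginning of the block.
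There are $O(\ell^6)$ such triples. By \eqref{eqn:cdf}, a block fails to be
regular with probability $O(\ell^{-k})$ for every $k$.

Consider any sequence of regular blocks with $\ell\to\infty$, and starting points
whose coordinates converge. Rescale time by $\sigma^2/\ell^2$.
By the Markov property, the finite-dimensional distributions of a walk converge
to those of Brownian motion.
Moreover, uniformly in $(s,x)$ and $n\le\delta\ell^2$,
$$
\rP_{s,x}(|Y(s+n)-x-vn|>\eta\ell)\le\sigma^2\delta/\eta^2+o(1).
$$
(For $n<\sqrt\ell$ the left side vanishes when $\ell$ is large.)
By the strong Markov property and Aldous's criterion \cite{Ald78}, the paths are
tight. Thus the $K$ independent walks converge to Brownian motion in the uniform
topology. The event in \eqref{eqn:BMtube} is open and $G$ is compact.
Hence $\zeta\ge e^{-AE_K-C_K}$ for every regular block, once $\ell$ is large.

\medskip
\noindent{\it Step 3: Other blocks.}
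Join a configuration in $G$ to the center of $G$ by straight lines over the
duration of the block, and round the positions down to integers.
The lines have slopes $v+O(1/\ell)\in(0,1)$, and the rounded configuration stays
within $O(1/\ell)$ of $G$. For large $\ell$ this is an admissible trajectory.
Therefore
$$
-\log\zeta\le\sum_{(t,x)\ {\rm in\ the\ block}}
\big|\log\{\omega(t,x)(1-\omega(t,x))\}\big|,
$$
and the right side is $O(\ell^3)$ in $L^2(\P)$.
By the Cauchy--Schwarz inequality, the event that the block is not regular
contributes $o(1)$ to $\E[-\log\zeta]$. This proves \eqref{eqn:block}. \qed

\subsection{Proof of Theorem \ref{thm:circle} (ii)}

Fix $f$ and $\varepsilon$. Let
$\cB=\{\xi:|\Gamma_f(\xi)-\langle f\rangle|>\varepsilon\}$, and put
$m=\lceil\rho^{-2}\rceil$.

\begin{lem}
\label{lem:bad}
There is $\alpha=\alpha(f,\varepsilon,\sigma)>0$ such that
$\|\1_{\cB}\cA^m\|_{\rm op}\le e^{-m\gamma_{\rm a}-\alpha N}$
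for all large $N$ and small $\rho$.
\end{lem}

\noindent{\it Proof.} \,
For $\theta\in\Theta$, the number
$n(\theta)=(L/\pi)\big||\theta|-\pi\rho\big|$ is a positive integer, and each
value is taken at most four times.
Since $\epsilon'(\theta)\ge\sigma^2\sin\theta$ on $[0,\pi)$ and $\rho\le1/2$,
$$
|\epsilon(\theta)-\epsilon(\pi\rho)|\ge\sigma^2|\cos\theta-\cos\pi\rho|
\ge2\sigma^2\rho^2n(\theta)/N .
$$
Put $n(S)=\sum_{\theta\in S\triangle F}n(\theta)$. As $\sharp S=\sharp F$,
\begin{equation}
E(S)-E(F)=\sum_{\theta\in S\triangle F}|\epsilon(\theta)-\epsilon(\pi\rho)|
\ge2\sigma^2\rho^2n(S)/N .
\label{eqn:excess}
\end{equation}
For $\eta>0$, we say that $S$ is low if $n(S)\le\eta^2N^2$.
With $\beta=2/(\eta N)$, the number of low sets is at most
$$
e^{\beta\eta^2N^2}\prod_{j\ge1}(1+e^{-\beta j})^4
\le e^{\beta\eta^2N^2+4/\beta}=e^{4\eta N}.
$$
Counting separately the $\theta$ with $n(\theta)\le\eta N$ and the others, we
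see that a low set satisfies $\sharp(S\triangle F)\le5\eta N$.

The probability measure $P_S=|\Psi_S|^2$ is rotation invariant and
determinantal, with the projection kernel
$L^{-1}\sum_{\theta\in S}e^{i\theta(x-y)}$.
The mean of $\Gamma_f$ under $P_S$ is the corresponding Palm expectation.
If distances are multiplied by $\rho$ and $S$ is low, the rescaled kernel at
distance $z$ is within $5\eta$ of $\sin\pi z/(N\sin(\pi z/N))$.
So it converges locally uniformly to the sine kernel as $\eta\to0$,
$N\to\infty$ and $\rho\to0$.
For a kernel $H$, the reduced Palm measure is determinantal with kernel
$H(x,y)-H(x,0)H(0,y)/H(0,0)$ \cite{ST03}.
Hence the Palm measures converge as well, and so do the laws of their first $r$
positive points. For $\eta$ and $\rho$ small and $N$ large, we conclude that
$|P_S(\Gamma_f)-\langle f\rangle|\le\varepsilon/2$ for every low $S$.

Pemantle and Peres \cite[Theorem 3.1]{PP14} proved that, for a strong Rayleigh
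measure on $N$-element sets, a function which is $1$-Lipschitz for the Hamming
distance deviates from its mean by more than $a$ with probability at most
$2e^{-a^2/8N}$. Determinantal measures with Hermitian kernels belong to this
class. Moving one point changes $N\Gamma_f$ by at most $4(r+1)\sup|f|$, and a
Lipschitz function on $N$-element sets extends to all sets with the same
constant. Therefore
$$
P_S(\cB)\le2e^{-\alpha_1N}\quad\mbox{for every low $S$,}
$$
where $\alpha_1>0$ depends only on $f$ and $\varepsilon$.

We now fix $\eta$ small enough for the above, with $8\eta\le\alpha_1$.
We split $\cA^m$ according to whether $S$ is low.
Using the Hilbert--Schmidt norm for the low part and \eqref{eqn:excess} for the
rest, we obtain
$$
e^{m\gamma_{\rm a}}\|\1_{\cB}\cA^m\|_{\rm op}
\le\Big(\sum_{S\ {\rm low}}P_S(\cB)\Big)^{1/2}+e^{-2\sigma^2\eta^2N}
\le\sqrt2\,e^{-\alpha_1N/4}+e^{-2\sigma^2\eta^2N}.
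$$
This proves the lemma. \qed

\medskip
Let $\mathcal{E}_T$ be the event that $\tau>T$ and $\Xi(t)\in\cB$ for more than
$\varepsilon T$ of the times $1\le t\le T$.
On this event, some residue class modulo $m$ contains at least
$\varepsilon T/m-1$ such times $t>m$.
There are at most $m2^{T/m}$ choices for the class and this set of times.
We apply Lemma \ref{lem:bad} to the $m$ steps preceding each of these times, and
$\|\cA\|_{\rm op}=e^{-\gamma_{\rm a}}$ to all other steps. This gives
$$
\E[\rP_{0,\xi}(\mathcal{E}_T)]\le
m\,2^{T/m}\binom LN^{1/2}
\exp\{-T\gamma_{\rm a}-\alpha N(\varepsilon T/m-1)\}.
$$
Since $m\le2\rho^{-2}$, Markov's inequality and the Borel--Cantelli lemma show
that, for large $N$ and small $\rho$, almost surely
$$
\limsup_{T\to\infty}\frac1T\log\rP_{0,\xi}(\mathcal{E}_T\,|\,\tau>T)
\le\gamma-\gamma_{\rm a}-\frac{\alpha\varepsilon}4\rho^2N .
$$
By (i), $\gamma-\gamma_{\rm a}=o(\rho^2N)$, so the right side is negative for
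large $N$ and small $\rho$. \qed

\subsection{Proof of Theorem \ref{thm:circle} (iii)}

For $|\delta|\le1/2$, let $\widetilde\P$ be the i.i.d.\ law whose one-site
marginal has density $1+\delta(\omega-v)$ with respect to that of $\P$.
Its mean is $\widetilde v=v+\delta\,{\rm Var}(\omega)$, and
$-\E[\log(1+\delta(\omega-v))]\le\delta^2$.
The variable $Z_T$ depends on $LT$ sites, so Jensen's inequality gives
$$
\E[\log Z_T]\le\log\widetilde\E[Z_T]+\delta^2LT .
$$
Hence $\gamma\ge\widetilde\gamma_{\rm a}-\delta^2L$, where
$\widetilde\gamma_{\rm a}$ is $E(F)$ with $\sigma^2$ replaced by
$\widetilde v(1-\widetilde v)$. By \eqref{eqn:sum},
$$
\frac{\partial E(F)}{\partial(\sigma^2)}
\ge2\sum_{\theta\in F}\sin^2\frac\theta2\ge\frac{\rho^3L}2,
\qquad \gamma_{\rm a}\le\frac14\sum_{\theta\in F}\theta^2\le\rho^3L .
$$
Since $v\ne1/2$ and ${\rm Var}(\omega)>0$, there is $\alpha_2>0$ such that
$\widetilde v(1-\widetilde v)\ge\sigma^2+2\alpha_2|\delta|$ for all small
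$\delta$ with the sign of $1/2-v$. For such $\delta$,
$$
\gamma-\gamma_{\rm a}\ge(\alpha_2|\delta|\rho^3-\delta^2)L .
$$
Taking $|\delta|$ to be a small multiple of $\rho^3$, we get
$\gamma-\gamma_{\rm a}\ge C\rho^6L\ge C\rho^3\gamma_{\rm a}$. \qed

\end{document}
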